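\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\aut}{Aut}
\newcommand{\Z}{\mathbb Z}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Probabilistic zeta function]{A finite non-soluble group whose probabilistic zeta function has no negative coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Detomi and Lucchini proved that some finitely generated non-prosoluble profinite group has a probabilistic zeta function without negative coefficients. We give a short elementary proof of their theorem. It shows that the group may be taken to be finite, a point they left open: $A_5\times C_{30}^3$ is an example.
\end{abstract}
\maketitle

\section{Introduction}
A finitely generated profinite group $G$ has only finitely many open subgroups of each index. Write $\mu(H,G)$ for the M\"obius function of its lattice of open subgroups, so that $\mu(G,G)=1$ and $\mu(H,G)=-\sum_{H<K\le G}\mu(K,G)$ for $H<G$, and put
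\[
a_n(G)=\sum_{|G:H|=n}\mu(H,G),\qquad P_G(s)=\sum_{n\ge1}\frac{a_n(G)}{n^s}.
\]
As $a_1(G)=1$, this formal Dirichlet series is invertible. The series $P_G(s)^{-1}$, studied by Boston \cite{boston} and Mann \cite{mann}, is called the probabilistic zeta function of $G$. The name comes from an observation of Hall \cite{hall}: for finite $G$, the number $P_G(t)$ is the proportion of $t$-tuples that generate $G$.

If $G$ is prosoluble, a factorization going back to Gasch\"utz \cite{gas} writes $P_G(s)$ as a product of terms $1-c/q^s$ with $c\ge0$, and so $P_G(s)^{-1}$ has no negative coefficients. Damian and Lucchini \cite{revers} asked whether any other group has this property. The answer is due to Detomi and Lucchini \cite[Theorem 1.1]{DL}.

\begin{thm}\label{th:main}
There is a finitely generated profinite group $G$, not prosoluble, for which all the coefficients of $P_G(s)^{-1}$ are nonnegative.
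\end{thm}

Their group is a product of alternating groups, chosen recursively so that each step cancels the first remaining negative coefficient. The difficulty is to keep the number of generators bounded. For this they use polynomial bounds on the M\"obius functions of alternating groups, structural results on subgroups with nonzero M\"obius number, a count of maximal subgroups, and an estimate for the generation of powers of simple groups. They leave open whether a finite example exists, and we know of no later proof or example. We obtain Theorem \ref{th:main} from the following statement, whose proof needs none of these tools.

\begin{thm}\label{th:finite}
For every finite perfect group $S$ there is an integer $d_0$ with the following property. If $d\ge d_0$, if $m$ is a positive integer divisible by every prime divisor of $|S|$, and if $G=S\times C_m^d$, then all the coefficients of $P_G(s)^{-1}$ are nonnegative. For $S=A_5$ one can take $d_0=3$.
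\end{thm}

The idea is to deal with all the coefficients at once. The abelian factor multiplies $P_S(s)^{-1}$ by the Euler factors, at the primes dividing $m$, of $\zeta(s)\zeta(s-1)\cdots\zeta(s-d+1)$. Since $P_S(s)$ is a finite sum, division by it changes each coefficient $n^k$ of $\zeta(s-k)$ by only a small proportion when $k$ is large, and so cannot change its sign.

Multiplying $A_5$ by an abelian group was already tried in \cite[Section 5]{DL}, where $A_5\times C_{10}^2$ is found to have a negative coefficient at $n=50000$. What we add is the positivity argument of Lemma \ref{lem:pos}. A factor $C_3^2$ does not affect the coefficients with $n$ prime to $3$, so their computation also shows that $d_0=3$ is the least possible value for $A_5$.

Section \ref{sec:prel} recalls a standard formula, and Section \ref{sec:ab} proves both theorems. Section \ref{sec:inf} is a supplement, not needed for either theorem. It gives two infinite examples, one of them an explicit product of alternating groups.

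\section{Preliminaries}\label{sec:prel}
Call a Dirichlet series \emph{nonnegative} if all its coefficients are nonnegative. Products of nonnegative series are nonnegative.

Let $G$ be finite and let $\phi_t(H)$ be the number of generating $t$-tuples of a subgroup $H$. M\"obius inversion of $|H|^t=\sum_{K\le H}\phi_t(K)$ gives Hall's formula
\begin{equation}\label{eq:hall}
P_G(t)=\phi_t(G)/|G|^t\qquad(t=1,2,\dots).
\end{equation}

Given a positive integer $m$, let $M$ be the set of positive integers all of whose prime divisors divide $m$. It is closed under products and under taking divisors. For $k\ge0$ put
\[
Z_k(s)=\prod_{p\mid m}\left(1-\frac{p^k}{p^s}\right)^{-1}=\sum_{n\in M}\frac{n^k}{n^s},
\]
where $p$ runs over primes. The next lemma is a special case of well-known product formulas \cite{brown,gas}, and we include its proof.

\begin{lemma}\label{lem:prod}
If $S$ is a finite perfect group and $G=S\times C_m^d$, then
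\[
P_G(s)^{-1}=Z_0(s)Z_1(s)\cdots Z_{d-1}(s)\,P_S(s)^{-1}.
\]
\end{lemma}
\begin{proof}
If $H\le G$ projects onto both factors, then $H'=S'\times1=S\times 1$, and hence $H=G$. So a $t$-tuple generates $G$ exactly when its images generate $S$ and generate $C_p^d$ for each prime $p\mid m$. For a random tuple these events are independent. A $t$-tuple generates $C_p^d$ when the corresponding $d\times t$ matrix over $\mathbb F_p$ has linearly independent rows, which happens with probability $\prod_{k=0}^{d-1}(1-p^k/p^t)$. By \eqref{eq:hall},
\[
P_G(t)=P_S(t)\prod_{k=0}^{d-1}\prod_{p\mid m}\left(1-\frac{p^k}{p^t}\right)
\]
for every positive integer $t$. Two finite Dirichlet series that agree at all positive integers are equal, and the lemma follows on taking inverses.
\end{proof}

\section{Product of a perfect group and an abelian group}\label{sec:ab}
Let $S$ be a finite perfect group and let $m$ be divisible by every prime divisor of $|S|$. Write $a_r=a_r(S)$. By Lagrange's theorem $a_r=0$ unless $r$ divides $|S|$; in particular $a_r=0$ for $r\notin M$.

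\begin{lemma}\label{lem:pos}
Suppose that the integer $k\ge0$ satisfies
\begin{equation}\label{eq:small}
\sum_{r>1,\ a_r<0}\frac{|a_r|}{r^k}\le\frac12
\qquad\text{and}\qquad
\sum_{r>1,\ a_r>0}\frac{a_r}{r^k}\le\frac12 .
\end{equation}
Then $Z_k(s)P_S(s)^{-1}$ is nonnegative.
\end{lemma}
\begin{proof}
The series $Z_k(s)$ and $P_S(s)^{-1}=\sum_{j\ge0}(1-P_S(s))^j$ are supported on $M$, so we may write their product as $\sum_{n\in M}u_nn^k/n^s$. Multiply by $P_S(s)$, compare the coefficients of $1/n^s$, and divide by $n^k$. This gives
\[
u_n=1-\sum_{r\mid n,\ r>1}\frac{a_r}{r^k}\,u_{n/r}\qquad(n\in M).
\]
We claim that $0\le u_n\le2$ for all $n\in M$. Indeed $u_1=1$. If the claim holds for the proper divisors of $n$, then by \eqref{eq:small} the sum on the right lies between $-1$ and $1$, so the claim holds for $n$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:finite}]
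The sums in \eqref{eq:small} have finitely many terms, each tending to $0$ as $k\to\infty$. Choose $k$ for which \eqref{eq:small} holds, and put $d_0=k+1$. For $d\ge d_0$ and $G=S\times C_m^d$, Lemma \ref{lem:prod} gives
\[
P_G(s)^{-1}=\bigl(Z_k(s)P_S(s)^{-1}\bigr)\prod_{0\le i<d,\ i\ne k}Z_i(s),
\]
which is nonnegative by Lemma \ref{lem:pos}. When $S\neq1$ the group $G$ is finite and non-soluble, so Theorem \ref{th:main} is proved.

To find $d_0$ for $A_5$ we use Hall's calculation \cite{hall}
\[
P_{A_5}(s)=1-\frac5{5^s}-\frac6{6^s}-\frac{10}{10^s}+\frac{20}{20^s}+\frac{60}{30^s}-\frac{60}{60^s}.
\]
For $k=2$ the sums in \eqref{eq:small} are
\[
\frac15+\frac16+\frac1{10}+\frac1{60}=\frac{29}{60}
\qquad\text{and}\qquad
\frac1{20}+\frac1{15}=\frac7{60}.
\]
Both are less than $1/2$, so we may take $d_0=3$.
\end{proof}

\section{Infinite groups}\label{sec:inf}
An infinite example follows at once from the finite ones.

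\begin{cor}
If $G=A_5\times\widehat\Z^3$, then $P_G(s)^{-1}$ is nonnegative.
\end{cor}
\begin{proof}
The $n$th coefficient of $P_G(s)^{-1}$ is determined by the numbers $a_r(G)$ with $r\mid n$. An open subgroup of index dividing $n$ meets the normal subgroup $\widehat\Z^3$ in a subgroup of index dividing $n$, and so contains $30n\widehat\Z^3$. Hence $a_r(G)=a_r(A_5\times C_{30n}^3)$ for $r\mid n$, and Theorem \ref{th:finite} applies.
\end{proof}

The example in \cite{DL} has the further feature of being a product of alternating groups. This too can be achieved without a recursive construction. As in \cite{DL}, we let the copies of $A_n$ control the $n$th coefficient, but we take more copies than are needed and pass to logarithms. We use three standard facts, all of which are also used there.
\begin{enumerate}
\item If the finite groups $H$ and $K$ have no composition factor in common, then $P_{H\times K}(s)=P_H(s)P_K(s)$ \cite{brown}.
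\item If $T$ is a nonabelian finite simple group, then \cite{boston}
\[
P_{T^f}(s)=\prod_{i=0}^{f-1}\left(P_T(s)-\frac{i\,|\aut T|}{|T|^s}\right).
\]
\item For $n\ge9$, the only proper subgroups of $A_n$ of index less than $\binom n2$ are the $n$ point stabilizers \cite[Theorem 5.2A]{dm}.
\end{enumerate}

\begin{prop}
Let $f_n=n^{12n}$ and $G=\prod_{n\ge9}A_n^{f_n}$. Then $G$ is $26$-generated and $P_G(s)^{-1}$ is nonnegative.
\end{prop}
\begin{proof}
For $n\ge9$ and $0\le i<f_n$ put $F_{n,i}(s)=P_{A_n}(s)-i\,n!/|A_n|^s$. By (1) and (2), the quotient $G_N=\prod_{9\le n\le N}A_n^{f_n}$ satisfies $P_{G_N}=\prod_{n\le N}\prod_iF_{n,i}$. A factor $A_n$ with $n>r$ acts trivially on the cosets of any open subgroup of index $r$. Hence $a_r(G)=a_r(G_N)$ for $N\ge r$, and $P_G$ is the formal product of all the $F_{n,i}$.

The group $A_n$ is $2$-generated, and $\aut A_n=S_n$ acts freely on its generating pairs. So $P_{A_n}(26)\ge P_{A_n}(2)\ge n!/|A_n|^2$. Also $n^n\le|A_n|^2$, whence $i<|A_n|^{24}$. It follows that $F_{n,i}(26)>0$. By \eqref{eq:hall} every $G_N$ is $26$-generated, and therefore so is $G$.

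Next we bound the coefficients of
\[
L_{n,i}=-\log F_{n,i}=\sum_{j\ge1}(1-F_{n,i})^j/j .
\]
Let $r\ge2$. There are at most $(r!)^2$ homomorphisms $A_n\to S_r$, and so at most $(r!)^2$ subgroups of index $r$ in $A_n$. Such a subgroup $H$ lies properly in at most $2^r$ subgroups, since these are unions of cosets of $H$, and each of them has index at most $r/2$. Induction on the index gives $|\mu(H,A_n)|\le2^r4^{r/2}=4^r$. Thus $|a_r(A_n)|\le4^r(r!)^2\le r^{4r}$. For $r=|A_n|$ we also have $i\,n!\le2r^{25}\le r^{4r}$. In every case, then, the $r$th coefficient of $F_{n,i}$ has absolute value at most $r^{5r}$.

The integer $r$ has at most $r^2$ ordered factorizations $r=r_1\cdots r_j$ into factors greater than $1$: sum over $r_1$, and use induction and $\sum_{e\ge2}e^{-2}<1$. For each factorization $\prod_l r_l^{5r_l}\le r^{5r}$. So the $r$th coefficient of $L_{n,i}$ has absolute value at most $r^{5r+2}$.

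By (3), the only nonzero term of $L_{n,i}$ of index less than $2n$ is $n/n^s$. Hence the $r$th coefficient of $L=\sum_{n,i}L_{n,i}$ vanishes for $r<9$, and for $r\ge9$ it is at least
\[
rf_r-\sum_{9\le n\le r/2}f_n\,r^{5r+2}\ \ge\ r^{12r+1}-r\cdot r^{6r}\cdot r^{5r+2}\ >\ 0 .
\]
Thus $L$ is nonnegative, and so is $P_G^{-1}=\exp L$.
\end{proof}

\end{document}
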